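\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{nt}{Remark}

\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dn}{\mathbb{N}}
\newcommand{\dqq}{\mathbb{Q}}
\newcommand{\df}{\mathbb{F}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Derksen groups in characteristic zero\\ are not finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a group of polynomial automorphisms of affine $n$-space, $n\ge 3$, over a field of characteristic zero. We prove that if $\Gamma$ contains a subgroup of finite index in $\SL_n(\dz)$ and one non-affine elementary automorphism, then $\Gamma$ is not finitely presented, and is not even of type $\FP_2$. The same holds if $\Gamma$ contains a nonlinear cycle of polynomial transvections of the kind studied by Caprace and Kassabov. The obstruction is an extension built from primitives of the volume form. For a group of type $\FP_2$ it splits modulo almost every prime, whereas explicit pairs of commuting automorphisms prevent such a splitting. We also obtain obstructions to the properties $\FP_j$ for all $j<n$.
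\end{abstract}

\section{Introduction}

H.~Derksen proved that for $n\ge 3$ and a field $K$ of characteristic zero, the group of tame automorphisms of $K[x_1,\ldots,x_n]$ is generated by the affine group $\Aff_n(K)$ and the single automorphism $x_1\mapsto x_1+x_2^2$, see~\cite[\S5.2]{E}. For a ring $R$, call the group generated by $\Aff_n(R)$ and this automorphism the \emph{Derksen group} $D_n(R)$. The group $D_n(\dz)$ is a finitely generated nonlinear analogue of an arithmetic group. P.-E.~Caprace and M.~Kassabov~\cite{CK} studied a related family, the groups generated by the polynomial transvections
\begin{equation}\label{tau}
\tau_i\,:\ x_i\longmapsto x_i+c_i\,x_{i+1}^{d_i},\qquad i\in\dz/n,
\end{equation}
where $\tau_i$ fixes the other variables. They worked over finite fields and over other rings, and found in this way Kazhdan groups with infinitely many alternating quotients.

For the whole tame group over a finite field, finite generation was recently decided. S.~Bara\'nczuk and T.~\'Slusarski~\cite{BS} proved that it fails for $n\ge2$, as conjectured by S.~Maubach and R.~Willems~\cite{MW}. Their tools are a flux class and the iterated Cartier operator. The group $D_n(\dz)$ and the groups $\langle\tau_1,\ldots,\tau_n\rangle$ are finitely generated by construction, so the first question about them is whether they are finitely presented. As far as we know this has been open, although we do not know of a place where it is stated as a conjecture.

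The linear case does not suggest an answer. The group $\SL_3(\dz[t])$ is not finitely presented~\cite{KM}, and $\SL_n(\dz[t])$ is not of type $\FP_{n-1}$~\cite{BMW}, but $\SL_n(\dz[t])$ is finitely presented for large $n$~\cite{RS}. For the tame group in three variables over $K$, U.~Umirbaev~\cite{U} found an infinite system of defining relations.

We show that in characteristic zero the answer is negative in every dimension $n\ge3$, and that it stays negative however the group is enlarged. Namely, \emph{no group of automorphisms of $K[x_1,\ldots,x_n]$ of type $\FP_2$ contains transvections~\eqref{tau} with all $c_i\ne0$ and $d_1\cdots d_n\ge2$}. In particular, no finitely presented group of automorphisms, tame or not, contains $D_n(\dz)$. In positive characteristic we do not settle the question; there we prove only a lower bound for the length of defining relations.

The proof needs no description of the relations between automorphisms. We take successive primitives of the invariant volume form along a resolution of the group. This is a known construction for groups of diffeomorphisms: its first step is the flux, its second step is related to the extension of R.S.~Ismagilov~\cite{I}, and the general step is studied by M.~Losik and P.W.~Michor~\cite{LM}. In positive characteristic the flux was used in~\cite{BS}, which is the closest earlier work. Our observation is that a finiteness property of the group bounds the denominators of the higher primitives, while commuting elementary automorphisms force almost every prime into these denominators.

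Here is the plan of the paper.

In \S\ref{prim} we introduce systems of primitives. In \S\ref{dr} we recall the de Rham cohomology of affine space, in \S\ref{ex} we define $j$-exact actions, and in \S\ref{fp} we show that an action of a group of type $\FP_j$ is $j$-exact over a finitely generated ring.

In \S\ref{obs} we construct the obstruction. In \S\ref{res} we exhibit actions of $\dz^j$ in characteristic $p$ which are not $j$-exact. In \S\ref{crit} we deduce a general criterion, theorem~\ref{t1}.

In \S\ref{app} we apply the criterion. The transvections~\eqref{tau} are treated in \S\ref{trans} (theorem~\ref{t2}), also for free associative algebras. The Derksen groups are treated in \S\ref{derk} (theorem~\ref{t3}), and the higher finiteness properties in \S\ref{high} (theorem~\ref{t4}). In \S\ref{pos} we discuss positive characteristic.

\section{Primitives of the volume form}\label{prim}

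\subsection{The de Rham complex of affine space}\label{dr}

Coefficient rings are commutative integral domains, and $\dn=\{0,1,2,\ldots\}$. For a ring $R$ put $\GA_n(R)=\Aut_R R[x_1,\ldots,x_n]$. Let $\Omega_R^\bullet$ be the de Rham complex of $R[x_1,\ldots,x_n]$ over $R$, and let
$$\omega=dx_1\wedge\ldots\wedge dx_n .$$
An element $\gamma\in\GA_n(R)$ multiplies $\omega$ by its Jacobian $J(\gamma)\in R^*$, and $J$ is a character. We always let $\gamma$ act on $\Omega_R^\bullet$ by the natural action \emph{multiplied by $J(\gamma)^{-1}$}. This action commutes with $d$, fixes $\omega$, and is compatible with ring homomorphisms $R\to R'$.

Give both $x_r$ and $dx_r$ the $r$-th basis vector of $\dn^n$ as multidegree. Then
$$\Omega^\bullet_R=\bigoplus_{\mu\in\dn^n}\Omega^\bullet_R(\mu)$$
as a complex. We write $|\mu|$ for the sum of the coordinates of a vector $\mu$.

\begin{prop}\label{poinc}
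Let $k$ be a field. If some coordinate of $\mu$ is nonzero in $k$, then the complex $\Omega_k^\bullet(\mu)$ is acyclic. Otherwise its differential is zero.
\end{prop}

\begin{proof}
A basis of $\Omega_k^\bullet(\mu)$ consists of the forms $x^\mu\bigwedge_{r\in I}dx_r/x_r$, where $I$ runs over the subsets of $\{r:\mu_r>0\}$. The differential is exterior multiplication by $\sum_r\mu_r\,dx_r/x_r$. Exterior multiplication by a nonzero vector is an acyclic differential.
\end{proof}

In particular, in characteristic zero every closed form of positive degree is exact.

\subsection{Exact actions}\label{ex}

Fix an integer $j$ with $1\le j\le n-1$. Let $\Gamma$ be a group and $\rho:\Gamma\to\GA_n(R)$ a homomorphism. Let $(P_\bullet,\partial)$ be a projective resolution of the trivial $\dz[\Gamma]$-module $\dz$, with augmentation $\varepsilon:P_0\to\dz$.

\begin{defin}
The action $\rho$ is $j$-exact over $R$ if there are $\Gamma$-linear maps
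$$\varphi_s:P_s\longrightarrow\Omega_R^{n-1-s},\qquad 0\le s\le j,$$
such that
\begin{equation}\label{sys}
d\varphi_0=\varepsilon\cdot\omega,\qquad d\varphi_s=\varphi_{s-1}\partial\quad(1\le s\le j).
\end{equation}
We call $(\varphi_0,\ldots,\varphi_j)$ a system of primitives.
\end{defin}

We shall use the comparison theorem~\cite[Ch.~I, \S7]{B}: a map of modules lifts to a chain map from a projective resolution of the source to any resolution of the target, and two such lifts are homotopic.

By this theorem, for any homomorphism $\Gamma'\to\Gamma$, any projective resolution of $\dz$ over $\dz[\Gamma']$ maps $\Gamma'$-linearly to $P_\bullet$, compatibly with the augmentations. Composing a system of primitives with this map, we see that $j$-exactness does not depend on the resolution and passes from $\Gamma$ to $\Gamma'$. It is also preserved by ring homomorphisms $R\to R'$.

\begin{nt}\label{ext}
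For $j=2$ the definition has the following meaning, which is not needed in the proofs. Let $d\lambda=\omega$, and suppose that all the forms $\gamma\lambda-\lambda$ are exact. The primitives of $\gamma\lambda-\lambda$, taken modulo exact forms, form a torsor under $H^{n-2}(\Omega_R^\bullet)$. The pairs $(\gamma,\alpha)$ with $\alpha$ in this torsor form a group under the law $(\gamma,\alpha)(\gamma',\alpha')=(\gamma\gamma',\alpha+\gamma\alpha')$. This gives an extension
$$0\longrightarrow H^{n-2}(\Omega_R^\bullet)\longrightarrow\widehat\Gamma_\lambda\longrightarrow\Gamma\longrightarrow1 .$$
The action is $2$-exact when this extension is defined and split for some $\lambda$. Proposition~\ref{key} below then amounts to computing the commutator of the lifts of two commuting elements.
\end{nt}

\subsection{Groups of type $\FP_j$}\label{fp}

A group $\Gamma$ is of type $\FP_j$ if $\dz$ has a free resolution over $\dz[\Gamma]$ in which $P_0,\ldots,P_j$ have finite rank. Type $\FP_1$ is equivalent to finite generation, and every finitely presented group is of type $\FP_2$, see~\cite[Ch.~VIII]{B}. From now on $K$ denotes a field of characteristic zero.

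\begin{prop}\label{spread}
Let $\Gamma$ be of type $\FP_j$, and let $\rho:\Gamma\to\GA_n(K)$ be a homomorphism. Every finitely generated subring of $K$ lies in a finitely generated subring $R\subset K$ such that $\rho(\Gamma)\subset\GA_n(R)$ and $\rho$ is $j$-exact over $R$.
\end{prop}

\begin{proof}
Choose a free resolution with finite bases of $P_0,\ldots,P_j$. We construct a system of primitives over $K$ by induction on $s$. The right-hand side of the equation for $\varphi_s$ in~\eqref{sys} takes values in closed forms, because $\varepsilon\partial=0$ and $\partial^2=0$. These forms have degree $n-s\ge1$, so they are exact by proposition~\ref{poinc}. Hence we can choose $\varphi_s$ on the basis of $P_s$ and extend it $\Gamma$-linearly.

Adjoin to the given subring the coefficients of the values of $\varphi_0,\ldots,\varphi_j$ on the basis elements. Adjoin also the coefficients of $\rho(\gamma)^{\pm1}$ for $\gamma$ in a finite generating set of $\Gamma$. Let $R$ be the resulting finitely generated ring. Then $\rho(\Gamma)\subset\GA_n(R)$, so $\Omega_R^\bullet$ is a $\Gamma$-submodule of $\Omega_K^\bullet$. It contains the values of each $\varphi_s$ on a basis, and therefore it contains the whole image of $\varphi_s$.
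\end{proof}

\section{An obstruction in characteristic $p$}\label{obs}

\subsection{Resonant families}\label{res}

If a polynomial $f$ does not involve $x_i$, we denote by $e_i(f)$ the \emph{elementary} automorphism which sends $x_i$ to $x_i+f$ and fixes the other variables. Its Jacobian is $1$. Put
$$m=n-j,\qquad y=(x_{j+1},\ldots,x_n),\qquad dy=dx_{j+1}\wedge\ldots\wedge dx_n,$$
and $\one=(1,\ldots,1)\in\dn^m$.

\begin{defin}\label{dres}
Let $p$ be a prime. A $p$-resonant family of length $j$ over $R$ is a family of automorphisms
$$u_i=e_i(a_i\,y^{w_i}),\qquad a_i\in R^*,\quad w_i\in\dn^m,\quad 1\le i\le j,$$
such that for some $\nu\in\dn^m$
\begin{equation}\label{reson}
w_1+\ldots+w_j+\one=p\,\nu\qquad\mbox{and}\qquad |w_i|>|\nu|\quad\mbox{for all }i.
\end{equation}
\end{defin}

The members of such a family commute, so they define an action of $\dz^j$.

\begin{prop}\label{key}
Over a field $k$ of characteristic $p$, the action of $U=\dz^j$ defined by a $p$-resonant family is not $j$-exact.
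\end{prop}

\begin{proof}
Write $f_i=a_iy^{w_i}$.

\emph{Step 1: a direct summand of the de Rham complex.}
Introduce a coarser grading of $\Omega_k^\bullet$, by $\dn^m$. For $i\le j$ give $x_i$ and $dx_i$ the weight $w_i$. Give the $l$-th variable in $y$, and its differential, the $l$-th basis vector as weight. The differential $d$ preserves this grading. So do the automorphisms $u_i$, since $x_i$ and $f_i$ have equal weights. Thus the part $A^\bullet$ of weight $p\nu$ is a $U$-equivariant direct summand of $\Omega_k^\bullet$. By~\eqref{reson}, it contains $\omega$.

The complex $A^\bullet$ is the sum of the complexes $\Omega_k^\bullet(\mu)$ over those $\mu=(\mu_1,\ldots,\mu_j,\mu')$, with $\mu'\in\dn^m$, for which
$$\mu_1w_1+\ldots+\mu_jw_j+\mu'=p\nu .$$
The inequality $|w_i|>|\nu|$ forces $\mu_i<p$ for $i\le j$. Hence $(0,\ldots,0,p\nu)$ is the only such $\mu$ whose coordinates are all divisible by $p$. The corresponding summand vanishes in degrees greater than $m$, and in degree $m$ it is spanned by
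$$\eta=y^{p\nu-\one}\,dy .$$
Proposition~\ref{poinc} now gives
\begin{equation}\label{coh}
H^s(A^\bullet)=0\quad\mbox{for }s>m,\qquad H^m(A^\bullet)=k\cdot[\eta]\ne0 .
\end{equation}
The form $\eta$ is fixed by $U$. Therefore $U$ acts trivially on $H^m(A^\bullet)$.

\emph{Step 2: an invariant.}
Let $Q_\bullet$ be the Koszul resolution of $\dz$ over $\dz[U]$, and denote the generators of $U$ also by $u_i$. The module $Q_s$ has a basis $b_I$ indexed by the subsets $I\subset\{1,\ldots,j\}$ with $s$ elements, and
$$\partial b_I=\sum_{i\in I}(-1)^{\#\{l\in I\,:\,l>i\}}\,(u_i-1)\,b_{I\setminus\{i\}} .$$
Put $[s]=\{1,\ldots,s\}$ and $[0]=\emptyset$.

Consider $U$-linear maps $\psi_s:Q_s\to A^{n-1-s}$, given only for $0\le s\le j-1$, which satisfy~\eqref{sys} in this range. The map $\psi_{j-1}\partial$ takes $Q_j$ to the module $Z^m\subset A^m$ of closed forms. We claim that the class
$$\kappa=\big[\psi_{j-1}(\partial b_{[j]})\big]\in H^m(A^\bullet)$$
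does not depend on the choice of the maps $\psi_s$.

Indeed, by~\eqref{coh} the sequence
$$0\longrightarrow Z^m\longrightarrow A^m\longrightarrow\ldots\longrightarrow A^{n-1}\longrightarrow A^n\longrightarrow0$$
is exact. It is a resolution of $A^n$ with the term $Z^m$ in degree $j$. The maps $\psi_0,\ldots,\psi_{j-1},\psi_{j-1}\partial$ form a chain map from $Q_\bullet$ to this resolution, which lifts the map $\dz\to A^n$, $1\mapsto\omega$. Two such chain maps are homotopic. So their components in degree $j$ differ by $h\partial$ for some $U$-linear map $h:Q_{j-1}\to Z^m$. The form
$$h(\partial b_{[j]})=\sum_i\pm(u_i-1)\,h(b_{[j]\setminus\{i\}})$$
has zero class, because $U$ acts trivially on $H^m(A^\bullet)$. This proves the claim.

\emph{Step 3: the invariant is nonzero.}
For $0\le s\le j-1$ put
$$\beta_s=f_1\cdots f_s\;x_{s+1}\;dx_{s+2}\wedge\ldots\wedge dx_j\wedge dy\ \in A^{n-1-s},$$
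where empty products are equal to $1$. Since $df_i\wedge dy=0$, we have $(u_i-1)\beta_s=0$ for $i\ne s+1$, and
$$d\beta_0=\omega,\qquad d\beta_s=(u_s-1)\beta_{s-1}\quad(1\le s\le j-1),$$
$$(u_j-1)\beta_{j-1}=f_1\cdots f_j\,dy .$$
Define $\psi_s(b_{[s]})=\beta_s$, and $\psi_s(b_I)=0$ for $I\ne[s]$. The term $(u_i-1)\psi_{s-1}(b_{I\setminus\{i\}})$ vanishes unless $I=[s]$ and $i=s$. Hence the maps $\psi_s$ satisfy~\eqref{sys} for $s\le j-1$, and
$$\kappa=[f_1\cdots f_j\,dy]=a_1\cdots a_j\,[\eta]\ne0 .$$

Suppose finally that the action is $j$-exact, and take a system of primitives $\varphi_0,\ldots,\varphi_j$ on $Q_\bullet$. After composing with the projection onto $A^\bullet$, we may assume that it takes values in $A^\bullet$. By step~2,
$$\kappa=[\varphi_{j-1}(\partial b_{[j]})]=[d\varphi_j(b_{[j]})]=0 .$$
This is a contradiction.
\end{proof}

\subsection{A criterion}\label{crit}

\begin{Th}\label{t1}
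Let $1\le j\le n-1$. Let $\rho:\Gamma\to\GA_n(K)$ be a group homomorphism, and let $R_0\subset K$ be a finitely generated subring. Suppose that for infinitely many primes $p$ the group $\Gamma$ contains $j$ pairwise commuting elements whose images form a $p$-resonant family over $R_0$. Then $\Gamma$ is not of type $\FP_j$.
\end{Th}

\begin{proof}
Assume that $\Gamma$ is of type $\FP_j$, and choose $R\supset R_0$ as in proposition~\ref{spread}. By the Nullstellensatz, $R\otimes\dqq$ has a homomorphism to a number field $L$. The image of $R$ lies in $\mathcal O_L[1/N]$ for some $N\ge1$. So for each prime $p\nmid N$ there is a homomorphism from $R$ to a field $k$ of characteristic $p$.

Choose such a $p$ among the primes of the hypothesis. The commuting elements define a homomorphism $\dz^j\to\Gamma$. By \S\ref{ex}, the composite
$$\dz^j\longrightarrow\Gamma\longrightarrow\GA_n(R)\longrightarrow\GA_n(k)$$
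is $j$-exact. Units of $R_0$ remain units in $k$, so this action is defined by a $p$-resonant family over $k$. This contradicts proposition~\ref{key}.
\end{proof}

\section{Finiteness properties of automorphism groups}\label{app}

\subsection{Polynomial transvections}\label{trans}

In this subsection $n\ge3$ and $j=2$, so that $m=n-2$ and $y=(x_3,\ldots,x_n)$. Let $B_R$ denote either the polynomial algebra $R[x_1,\ldots,x_n]$ or the free associative algebra $R\langle x_1,\ldots,x_n\rangle$. The automorphisms $e_i(F)$ make sense in both cases, and abelianization gives a homomorphism $\Aut_R B_R\to\GA_n(R)$. Fix positive integers $d_i$, $i\in\dz/n$, with
$$D=d_1\cdots d_n\ge2 .$$

\begin{prop}\label{pairs}
There is a number $p_0\ge D$, depending only on $n$ and $D$, with the following property. Let $D!,c_1,\ldots,c_n$ be units of $R$, and let $G\subset\Aut_RB_R$ be generated by the automorphisms $\tau_i=e_i(c_ix_{i+1}^{d_i})$. Then for every prime $p>p_0$ the group $G$ contains two commuting elements whose images in $\GA_n(R)$ form a $p$-resonant family.
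\end{prop}

\begin{proof}
Let $h$ be a commutative monomial which does not involve $x_i$. Call it \emph{$i$-available} if $G$ contains some $e_i(F)$, where $F$ involves only variables occurring in $h$, and the abelianization of $F$ is $h$ times a unit of $R$. Note that for $h=x_l^d$ such an $F$ is itself a unit multiple of $x_l^d$. We first prove the following rule.

\begin{quote}
$(*)$ Let $i\ne l$ and $1\le d\le D$. Suppose that $x_l^d$ is $i$-available, and that $h_1,\ldots,h_d$ are $l$-available and do not involve $x_i$. Then $h_1\cdots h_d$ is $i$-available.
\end{quote}

Let $F$ not involve $x_i$, and let $g$ involve neither $x_i$ nor $x_l$. For $\sigma=e_l(g)$ we have
\begin{equation}\label{conj}
\sigma\,e_i(F)\,\sigma^{-1}=e_i(\sigma F).
\end{equation}
So if $\sigma\in G$, the additive group $\{F:e_i(F)\in G\}$ is stable under $\sigma-1$. Let $\sigma_r=e_l(g_r)\in G$ correspond to $h_r$. By inclusion and exclusion,
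$$(\sigma_1-1)\cdots(\sigma_d-1)\,x_l^d=\sum_{\pi\in S_d}g_{\pi(1)}\cdots g_{\pi(d)} .$$
The abelianization of this sum is $d!\,h_1\cdots h_d$ times a unit. Since $d!$ is a unit, $(*)$ follows.

For $i\ne l$ put $t_{il}=d_id_{i+1}\cdots d_{l-1}$, the product along the cycle $\dz/n$ from $i$ to $l$. It divides $D$. By $(*)$ and induction on the number of factors, $x_l^{t_{il}}$ is $i$-available. Put $t=t_{21}$, so that $d_1t=D$.

Let $W_1$ and $W_2$ be the sets of $1$-available and of $2$-available monomials in $y$. The monomials $z_l=x_l^{t_{1l}}$, $3\le l\le n$, belong to $W_1$. By $(*)$, any product of $t$ elements of $W_1$ lies in $W_2$, and any product of $d_1$ elements of $W_2$ lies in $W_1$. Hence any product of $D$ elements of $W_1$ lies in $W_1$. By induction, so does any product of $r\ge1$ elements of $W_1$ with $r\equiv1\pmod{D-1}$.

Choose $q\equiv1\pmod{D-1}$ with $mD^2<q\le mD^2+D$. Then $z_3^q\in W_1$, and so
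$$y^{w_2}:=z_3^{\,qt}\in W_2,\qquad mD^2<|w_2|\le D^2(mD^2+D).$$
Put $p_0=mD^2+D^2(mD^2+D)+m$, and let $p>p_0$ be a prime. It is prime to $D-1$ and to all the $t_{1l}$. By the Chinese remainder theorem there are integers $k_3,\ldots,k_n$ with $0\le k_l<p(D-1)$ such that $\sum_lk_l\equiv1\pmod{D-1}$ and the exponent of
$$y^{w_1}:=z_3^{k_3}\cdots z_n^{k_n}$$
satisfies $w_1+w_2+\one=p\nu$ for some $\nu\in\dn^m$. We have
$$p|\nu|=|w_1|+|w_2|+m<mp(D-1)D+p\le mpD^2 ,$$
so $|\nu|<mD^2<|w_2|$. Since $|\nu|\ge1$, we also have
$$|w_1|\ge p-|w_2|-m>mD^2>|\nu| .$$
In particular $\sum_lk_l\ge1$, and thus $y^{w_1}\in W_1$.

We have obtained elements $e_1(F_1)$ and $e_2(F_2)$ of $G$ whose images satisfy definition~\ref{dres}. They commute, because $F_1$ and $F_2$ involve only the variables $y$.
\end{proof}

\begin{Th}\label{t2}
Let $K$ be a field of characteristic zero and let $n\ge3$. Let $\Gamma$ be a group of $K$-automorphisms of $K[x_1,\ldots,x_n]$ or of $K\langle x_1,\ldots,x_n\rangle$. Suppose that $\Gamma$ contains $e_i(c_ix_{i+1}^{d_i})$ for all $i\in\dz/n$, where $c_i\in K^*$, $d_i\ge1$ and $d_1\cdots d_n\ge2$. Then $\Gamma$ is not of type $\FP_2$. In particular, it is not finitely presented.
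\end{Th}

\begin{proof}
Apply proposition~\ref{pairs} to the ring $R_0=\dz[1/D!,c_1^{\pm1},\ldots,c_n^{\pm1}]$, and then apply theorem~\ref{t1} with $j=2$.
\end{proof}

\subsection{Derksen groups}\label{derk}

We regard $\SL_n(\dz)$ as a group of linear substitutions of the variables.

\begin{Th}\label{t3}
Let $K$ be a field of characteristic zero and let $n\ge3$. Suppose that a subgroup $\Gamma\subset\GA_n(K)$ contains a subgroup of finite index in $\SL_n(\dz)$ and an elementary automorphism $e_i(f)$ with $\deg f\ge2$. Then $\Gamma$ is not of type $\FP_2$. In particular, for every subring $R\subset K$, neither $D_n(R)$ nor any subgroup of $\GA_n(K)$ containing it is finitely presented.
\end{Th}

\begin{proof}
After renumbering the variables we may assume that $i=1$. Put $d=\deg f$. There is an integer $N\ge1$ such that $e_a(Nx_b)\in\Gamma$ for all $a\ne b$. By theorem~\ref{t2} it is enough to find $c\in K^*$ with $e_1(cx_2^d)\in\Gamma$.

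Let $V$ be the $\dqq$-span of the additive group
$$\{F\in K[x_2,\ldots,x_n]\ :\ \deg F\le d,\ e_1(F)\in\Gamma\}.$$
By~\eqref{conj}, $V$ is stable under the unipotent operators $e_a(Nx_b)$ with $a,b\ge2$ and $a\ne b$. Hence it is stable under their logarithms $Nx_b\,\partial/\partial x_a$. These generate the Lie algebra $\mathfrak{sl}_{n-1}(\dqq)$. Its Casimir element acts on homogeneous polynomials of degree $r$ by the scalar
$$\frac{n-2}{n-1}\;r\,(r+n-1).$$
These rational numbers are distinct for distinct $r\ge0$. Therefore $V$ contains the homogeneous component of $f$ of degree $d$.

Apply to this component the operators $x_2\,\partial/\partial x_a$, $a\ge3$, for as long as a nonzero result can be obtained. The process stops, since each step lowers the degree in $x_3,\ldots,x_n$. It ends with a nonzero homogeneous polynomial of degree $d$ in $V$ which involves only $x_2$. A positive integer multiple of it is the required $cx_2^d$.
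\end{proof}

\begin{nt}
Nonlinearity is necessary, since $\SL_n(\dz)$ is finitely presented. So is the condition $n\ge3$. Let $T$ be the polycyclic group of the substitutions
$$(x_1,x_2)\longmapsto(\pm x_1+ax_2^2+bx_2+c,\ \pm x_2+e),\qquad a,b,c,e\in\dz .$$
By the Jung--van der Kulk theorem~\cite[Ch.~5]{E}, the group $\GA_2(\dqq)$ is the amalgam of its affine and triangular subgroups. The affine elements of $T$ are exactly the triangular elements of $\Aff_2(\dz)$. Hence $D_2(\dz)$ is the amalgam of $\Aff_2(\dz)$ and $T$ along a polycyclic group, and it is finitely presented.
\end{nt}

\subsection{Higher finiteness properties}\label{high}

\begin{Th}\label{t4}
Let $K$ be a field of characteristic zero and let $1\le j\le n-1$. A subgroup of $\GA_n(K)$ which contains $e_i(f)$ for all $i\le j$ and all $f\in\dz[x_{j+1},\ldots,x_n]$ is not of type $\FP_j$.
\end{Th}

\begin{proof}
For a prime $p\ge2j+1$ take $w_i=2\cdot\one$ for $i<j$, and $w_j=(p+1-2j)\cdot\one$. Then~\eqref{reson} holds with $\nu=\one$. Apply theorem~\ref{t1} with $R_0=\dz$.
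\end{proof}

\begin{nt}
In general $\FP_j$ cannot be replaced here by $\FP_{j-1}$. Let $M=\dz[s,s^{-1},(1+s)^{-1}]$, and let $\dz^2$ act on $M$ by multiplication by $s$ and by $1+s$. G.~Baumslag~\cite{Ba} proved that $M\rtimes\dz^2$ is finitely presented. Put $t=s+s^{-1}+(1+s)^{-1}$. Comparing the polar parts at $0$, $-1$ and $\infty$ shows that $1$, $s^{-1}$, $(1+s)^{-1}$ is a basis of $M$ over $\dz[t]$. With $x_4=t$, Baumslag's group becomes a finitely presented subgroup of $\GA_4(\dz)$ which satisfies the hypothesis of theorem~\ref{t4} for $j=3$.
\end{nt}

\subsection{Positive characteristic: a bound and a question}\label{pos}

The proof of theorem~\ref{t1} uses infinitely many primes. In a fixed characteristic the same obstruction gives a lower bound for the length of relations. We keep the notation $n\ge3$, $d_i$, $D$ and $p_0$ of \S\ref{trans}.

\begin{prop}\label{length}
Let $k$ be a field of characteristic $p>p_0$. Let $\Gamma\subset\GA_n(k)$ contain transvections~\eqref{tau} with $c_i\in k^*$. Suppose that $\Gamma$ has a presentation in which all generators and their inverses have degree at most $\delta$, and all relators have length at most $\ell$. Then $n\,\delta^{\,\ell+1}\ge p$.
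\end{prop}

\begin{proof}
Define the size of a form as the largest $|\mu|$ among its nonzero homogeneous components. An automorphism of degree at most $\delta$ multiplies the size by at most $\delta$. By proposition~\ref{poinc}, a closed form of positive degree and of size less than $p$ has a primitive of no greater size.

The presentation gives a free resolution with $P_0=\dz[\Gamma]$, in which $P_1$ has a basis $[g]$ indexed by the generators and $P_2$ has a basis $[r]$ indexed by the relators. Here $\partial[g]=g-1$, and $\partial[r]$ is a sum of terms $\pm\gamma[g]$ with $\gamma$ an initial subword of $r$.

Assume that $n\delta^{\,\ell+1}<p$. Put $\varphi_0(1)=x_1\,dx_2\wedge\ldots\wedge dx_n$. The closed form $\varphi_0(\partial[g])$ has size at most $n\delta$, so it has a primitive $\varphi_1([g])$ of size at most $n\delta$. The closed form $\varphi_1(\partial[r])$ has degree $n-2\ge1$ and size at most $n\delta^{\,\ell+1}$, so it has a primitive $\varphi_2([r])$. Thus the action of $\Gamma$ is $2$-exact over $k$. But $\Gamma$ contains a $p$-resonant pair by proposition~\ref{pairs}. This contradicts proposition~\ref{key}.
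\end{proof}

For example, take as generators all the automorphisms $e_i(cx_{i+1}^{d_i})$, $c\in\df_p$. As $p$ grows, the group they generate needs defining relators of length at least a positive constant times $\log p$. In contrast, the Steinberg presentation of $\SL_n(\df_p)$ has relators of bounded length.

Proposition~\ref{length} does not exclude a finite presentation for a fixed $p$. We therefore leave the following question open.

\smallskip
{\em Let $n\ge3$ and $d_1\cdots d_n\ge2$, and let $p$ be large. Is the subgroup of $\GA_n(\df_p)$ generated by the transvections~\eqref{tau}, with all $c_i=1$, finitely presented?}

\end{document}
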